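\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ct}{Cot}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}

\title{Bohr's strip for vector-valued $\HH_p$-Dirichlet series:\\ a proof by splitting the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carando, Defant and Sevilla-Peris proved that, for a Banach space $X$ and $1\le p\le\infty$, the abscissas of absolute convergence of the Dirichlet series in $\HH_p(X)$ have supremum $1-1/\ct(X)$, where $\ct(X)$ is the optimal cotype of $X$. We give a short proof. For the upper bound we apply cotype only to the coefficients at the primes. Splitting a set of primes at random into two parts then gives an induction whose step is $\frac18+2(\frac14)^2=\frac14$. Multilinear forms, polarization and summation over degrees are not needed. The lower bound comes from one random polynomial, for all $X$ and all $p$ at once, and uses neither the Maurey--Pisier theorem nor the Bohnenblust--Hille theorem.
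\end{abstract}

\section{The theorem and its background}

Let $X\neq\{0\}$ be a complex Banach space and $D=\sum_n a_nn^{-s}$ a Dirichlet series with coefficients in $X$. Its abscissa of absolute convergence $\sigma_a(D)$ is the infimum of the real numbers $\sigma$ with $\sum_n\|a_n\|n^{-\sigma}<\infty$. Bohr's problem, in its modern form, asks how large $\sigma_a(D)$ can be when $D$ lies in a Hardy space.

To define these spaces, let $p_1<p_2<\cdots$ be the primes. For $n=p_1^{\alpha_1}\cdots p_k^{\alpha_k}$ and $z$ in the polytorus $\T^\infty$ put $z^{\alpha(n)}=z_1^{\alpha_1}\cdots z_k^{\alpha_k}$. All tori carry their Haar probability measure, and $\|\cdot\|_p$ is the norm of $L_p(\T^\infty,X)$. For $1\le p<\infty$, the series $D$ belongs to $\HH_p(X)$ if
\begin{equation}\label{lift}
\sum_n a_nz^{\alpha(n)}
\end{equation}
is the Fourier series of some $f\in L_p(\T^\infty,X)$, and then $\|D\|_{\HH_p(X)}=\|f\|_p$. The space $\HH_\infty(X)$ consists of the series which converge to a bounded function on $[\re>0]$, and it carries the supremum norm of that half plane. Put
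\[
S_p(X)=\sup_{D\in\HH_p(X)}\sigma_a(D)\,,\qquad 1\le p\le\infty\,.
\]
By translation, this is the largest possible gap between $\sigma_a(D)$ and the infimum of those $\sigma$ for which $\sum_n a_nn^{-\sigma}n^{-s}\in\HH_p(X)$. For $p=\infty$ it is the maximal width of a strip of uniform but not absolute convergence.

The value of $S_p(X)$ is governed by cotype. For $x_1,\dots,x_N\in X$ and $1\le r<\infty$ write
\[
R_r(x_1,\dots,x_N)=\Big(\int_{\T^N}\Big\|\sum_{i=1}^N w_ix_i\Big\|^r dw\Big)^{1/r}.
\]
The space $X$ has cotype $q\in[2,\infty)$ if, for some constant $C_q$ and all finite families,
\begin{equation}\label{cotype}
\Big(\sum_{i=1}^N\|x_i\|^q\Big)^{1/q}\le C_q\,R_2(x_1,\dots,x_N)\,.
\end{equation}
The infimum of these $q$ is denoted by $\ct(X)$, with $\inf\emptyset=\infty$.

Bohr \cite{Bo13a} and Bohnenblust and Hille \cite{BoHi} proved the two halves of the equality $S_\infty(\mathbb C)=1/2$, and Bayart \cite{Ba} found the same value for finite $p$. Defant, Garc\'ia, Maestre and P\'erez-Garc\'ia \cite{DGMP} computed $S_\infty(X)$. All these results are contained in the following theorem of Carando, Defant and Sevilla-Peris \cite[Theorem 1.1]{CDS14}, of which we give a new proof.

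\begin{theorem}\label{main}
Let $X\ne\{0\}$ be a complex Banach space and $1\le p\le\infty$. Then
\[
S_p(X)=1-\frac1{\ct(X)}\,.
\]
\end{theorem}

In \cite{CDS14} the upper bound is obtained one degree at a time. A cotype inequality for $m$-linear forms is transferred to $m$-homogeneous polynomials by polarization and by two lemmas on integral means of holomorphic functions. The constants have to be exponential in $m$, so that the degrees can be summed. Carando, Marceca and Sevilla-Peris \cite{CMS} later proved a stronger inequality by a longer argument, which passes through tetrahedral and Walsh polynomials. One can also reduce the upper bound to the case $p=\infty$ with the embedding of $\HH_1(X)$ into $\HH_\infty(\HH_1(X))$ due to Defant and P\'erez \cite[Section 2]{DP}, but this leaves the work to \cite{DGMP}. Our proof needs only the linear part of \eqref{lift}, Fubini's theorem and an induction on the number of primes.

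For the lower bound, \cite{CDS14} contains a short direct argument when $p<\infty$. The case $p=\infty$ is quoted there; it rests on the Maurey--Pisier theorem if $\dim X=\infty$, and on the Bohnenblust--Hille theorem if $\dim X<\infty$. The later treatment by random signs in \cite{CDS18} also separates finite from infinite dimension. We handle all cases by one argument.

Besides Chebyshev's estimate $p_k=O(k\log k)$, we take the following standard facts for granted. For the first three see, e.g., \cite[Section 1]{DP}.
\begin{itemize}
\item[(a)] Each $\HH_p(X)$ is a Banach space on which the maps $D\mapsto a_n$ are continuous. Finite Dirichlet series are dense in $\HH_1(X)$.
\item[(b)] If $D$ is a finite series and $f$ is the sum \eqref{lift}, then $\|D\|_{\HH_\infty(X)}=\|f\|_\infty$. This is a consequence of Kronecker's theorem.
\item[(c)] Each $D\in\HH_\infty(X)$ converges uniformly on $[\re>\varepsilon]$ for every $\varepsilon>0$ (Bohr \cite{Bo13b}).
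\item[(d)] Kahane's inequality: there is a universal constant $K$ such that
\[
R_r(x_1,\dots,x_N)\le K\sqrt r\,R_1(x_1,\dots,x_N)\,,\qquad 1\le r<\infty\,.
\]
See \cite[Chapter 4]{LT} for random signs; the form used here is the case of degree one of \cite[Proposition 1.2]{CDS16}.
\end{itemize}
Facts (b) and (c) serve only to connect the half-plane definition of $\HH_\infty(X)$ with the polytorus.

\section{Two inequalities}

From now on a \emph{polynomial} is a finite sum $f(z)=\sum_n a_nz^{\alpha(n)}$ with $a_n\in X$, and $q'$ is the exponent conjugate to $q$. The first inequality gives the upper bound in Theorem~\ref{main}.

\begin{proposition}\label{upper}
Let $X$ have cotype $q$, and let $\sigma>1/q'$. Then there is a constant $C$ such that every polynomial $f$ satisfies
\[
\sum_n\|a_n\|n^{-\sigma}\le C\|f\|_1\,.
\]
\end{proposition}

The proof uses a random partition of the variables. This device is classical in decoupling (see, e.g., \cite{BT}). Together with a self-improving estimate for a best constant, it also drives the recent work of Pellegrino and Teixeira \cite{PT} and of Ivanisvili \cite{Iv} on scalar Bohnenblust--Hille constants. There the degrees of the two parts have to be balanced. Here it suffices to separate two prime factors.

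Fix $\sigma$. For $E\subset\N$ let $\mu(E)\in[0,\infty]$ be the least constant such that
\[
\sum_{n\in E}\|a_n\|n^{-\sigma}\le\mu(E)\,\|f\|_1
\]
for all polynomials $f$. Our goal is $\mu(\N)<\infty$. The set function $\mu$ is subadditive, and $\|a_n\|\le\|f\|_1$ gives
\begin{equation}\label{trivial}
\mu(E)\le\sum_{n\in E}n^{-\sigma}\,.
\end{equation}
We need two lemmas. The first is the usual extraction of the linear part. The second is the familiar step of treating one block of variables at a time, as in the multilinear inequalities of \cite{BPV,CDS14}.

\begin{lemma}\label{linear}
If $X$ has cotype $q$, then every polynomial $f$ satisfies
\[
\Big(\sum_j\|a_{p_j}\|^q\Big)^{1/q}\le\sqrt2\,KC_q\,\|f\|_1\,.
\]
\end{lemma}

\begin{proof}
We have $\sum_ja_{p_j}z_j=\int_\T f(\zeta z)\zeta^{-1}d\zeta$. By rotation invariance this function has $L_1$-norm at most $\|f\|_1$. Now apply \eqref{cotype} and (d).
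\end{proof}

\begin{lemma}\label{product}
Let $\mu(E),\mu(F)<\infty$, and suppose that each $k\in E$ is coprime to each $l\in F$. Then $EF=\{kl: k\in E,\ l\in F\}$ satisfies $\mu(EF)\le\mu(E)\mu(F)$.
\end{lemma}

\begin{proof}
Write $z=(u,v)$, where $u$ collects the variables $z_j$ for which $p_j$ divides an element of $E$. Expand a polynomial as $f(u,v)=\sum_kf_k(v)u^{\alpha(k)}$, where $f_k(v)=\sum_la_{kl}v^{\alpha(l)}$. Apply the definition of $\mu$ first to each $f_k$, and then to each $f(\cdot,v)$:
\begin{align*}
\sum_{k\in E}\sum_{l\in F}\|a_{kl}\|(kl)^{-\sigma}
&\le\mu(F)\int\sum_{k\in E}\|f_k(v)\|k^{-\sigma}\,dv\\
&\le\mu(F)\mu(E)\iint\|f(u,v)\|\,du\,dv\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Consider the set of prime powers $Q=\{p_j^\nu: j>J,\ \nu\ge1\}$. Lemma~\ref{linear} and H\"older's inequality for $\nu=1$, and \eqref{trivial} for $\nu\ge2$, give
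\[
\mu(Q)\le\sqrt2\,KC_q\Big(\sum_{j>J}p_j^{-\sigma q'}\Big)^{1/q'}+\sum_{j>J}\frac{p_j^{-2\sigma}}{1-p_j^{-\sigma}}\,.
\]
Both series converge, because $\sigma>1/q'\ge1/2$. Fix $J$ so large that $\mu(Q)\le1/8$.

For a set $A$ of primes let $[A]$ be the set of integers $n>1$ whose prime factors all lie in $A$. We claim that
\begin{equation}\label{claim}
\mu([A])\le\tfrac14\quad\text{for every finite }A\subset\{p_j:j>J\}\,.
\end{equation}
We use induction on $|A|$, starting from $[\emptyset]=\emptyset$. Choose $B$ uniformly at random among all subsets of $A$. Given $n\in[A]\setminus Q$, pick two distinct prime factors of $n$. With probability $1/2$ exactly one of the two lies in $B$, and in that case $n$ belongs to the product set $[B][A\setminus B]$. Hence
\[
\mathbf 1_{[A]}(n)\le\mathbf 1_Q(n)+2\,\mathbb E\,\mathbf 1_{[B][A\setminus B]}(n)\quad\text{for all }n\,.
\]
Multiplying by $\|a_n\|n^{-\sigma}$ and summing over $n$, we get
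\[
\mu([A])\le\mu(Q)+2\,\mathbb E\,\mu\big([B][A\setminus B]\big)\,.
\]
If $B=\emptyset$ or $B=A$, the product set is empty. Otherwise the induction hypothesis applies to both $B$ and $A\setminus B$, and Lemma~\ref{product} gives $\mu([B][A\setminus B])\le1/16$. Thus $\mu([A])\le\frac18+\frac2{16}=\frac14$, which proves \eqref{claim}.

Finally, $\N=EF$ with $E=\{1\}\cup[\{p_j:j\le J\}]$ and $F=\{1\}\cup[\{p_j:j>J\}]$. A polynomial involves only finitely many primes, so \eqref{claim} gives $\mu(F)\le5/4$. By Lemma~\ref{product} and \eqref{trivial},
\[
\mu(\N)\le\frac54\prod_{j\le J}\frac1{1-p_j^{-\sigma}}<\infty\,.\qedhere
\]
\end{proof}

The second inequality gives the lower bound. It is a crude vector-valued form of the Kahane--Salem--Zygmund inequality \cite[Chapter 6]{Ka}, and we prove it by Nikolskii's trick of raising a polynomial to a power. The use of random coefficients in Bohr's problem goes back to Hartman \cite{Ha}.

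\begin{proposition}\label{random}
Let $x_1,\dots,x_N\in X$, and let each of $n_1,\dots,n_N$ be a product of $m$ of the primes $p_1,\dots,p_k$. Then for some $w\in\T^N$ the polynomial $f_w(z)=\sum_iw_ix_iz^{\alpha(n_i)}$ satisfies
\[
\|f_w\|_\infty\le2^{m+1}K\sqrt k\,R_1(x_1,\dots,x_N)\,.
\]
\end{proposition}

\begin{proof}
Fubini's theorem and rotation invariance give $\int_{\T^N}\|f_w\|_k^k\,dw=R_k(x_1,\dots,x_N)^k$. By (d) we can therefore fix $w$ with $\|f_w\|_k\le K\sqrt k\,R_1(x_1,\dots,x_N)$.

Let $x^*\in X^*$ have norm one. The scalar polynomial $(x^*\circ f_w)^k$ has degree at most $mk$ in $k$ variables, so it has at most $\binom{mk+k}{k}\le2^{(m+1)k}$ coefficients. Each of them is bounded by its $L_1$-norm, and hence by $\|f_w\|_k^k$. It follows that $|x^*(f_w(z))|\le2^{m+1}\|f_w\|_k$ for all $z\in\T^\infty$. Take the supremum over $x^*$ and $z$.
\end{proof}

\section{Proof of the theorem}

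\noindent\emph{The upper bound.} Let $\sigma>1-1/\ct(X)$. If $\ct(X)<\infty$, then $X$ has a cotype $q$ with $\sigma>1/q'$, and $\mu(\N)<\infty$ by Proposition~\ref{upper}. If $\ct(X)=\infty$, then $\sigma>1$, and $\mu(\N)<\infty$ by \eqref{trivial}. By (a), the inequality $\sum_n\|a_n\|n^{-\sigma}\le\mu(\N)\|D\|_{\HH_1(X)}$ extends from finite series to all of $\HH_1(X)$. Hence $S_1(X)\le1-1/\ct(X)$.

For $p<\infty$ we have $\HH_p(X)\subset\HH_1(X)$. If $D\in\HH_\infty(X)$ and $\varepsilon>0$, then $\sum_na_nn^{-\varepsilon}z^{\alpha(n)}$ converges uniformly on $\T^\infty$ by (b) and (c), so $\sigma_a(D)\le S_1(X)+\varepsilon$. Thus $S_p(X)\le S_1(X)$ for all $1\le p\le\infty$.

\medskip
\noindent\emph{The lower bound.} Fix $1\le p\le\infty$ and $\sigma>\max\{S_p(X),0\}$. Since $1-1/\ct(X)>0$, it suffices to show that $\sigma\ge1-1/\ct(X)$, and we may assume $\sigma<1$. The continuous seminorms $\sum_{n\le L}\|a_n\|n^{-\sigma}$, $L\in\N$, are pointwise bounded on $\HH_p(X)$. By the uniform boundedness principle and (b), there is $M$ such that
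\begin{equation}\label{ubp}
\sum_n\|a_n\|n^{-\sigma}\le M\|f\|_\infty\quad\text{for all polynomials }f\,.
\end{equation}

Fix $m\in\N$. Given $x_1,\dots,x_N\in X$, put $k=m\lceil N^{1/m}\rceil$. As $\binom km\ge(k/m)^m\ge N$, there are distinct integers $n_1,\dots,n_N\le p_k^m$, each a product of $m$ of the first $k$ primes. We apply \eqref{ubp} to the polynomial of Proposition~\ref{random} and obtain
\begin{equation}\label{weak}
\begin{split}
\sum_{i=1}^N\|x_i\|&\le 2^{m+1}MK\,p_k^{m\sigma}\sqrt k\,R_1(x_1,\dots,x_N)\\
&\le c_m\,N^{\sigma+1/m}\,R_1(x_1,\dots,x_N)\,.
\end{split}
\end{equation}
Here $c_m$ depends neither on $N$ nor on the vectors, because $p_k^{m\sigma}\sqrt k=O(k^{m\sigma+1})$ by Chebyshev's estimate, and $k\le2mN^{1/m}$. If all $x_i$ equal the same unit vector, then $R_1\le R_2=\sqrt N$. Since $m$ is arbitrary, \eqref{weak} forces $\sigma\ge1/2$.

A standard rearrangement turns \eqref{weak} into cotype. Let $q>1/(1-\sigma)$, so that $q>2$, and choose $m$ such that $\beta=1-\sigma-1/m>1/q$. Order the vectors so that $\|x_1\|\ge\dots\ge\|x_N\|$. Averaging over the last $N-j$ variables shows that $R_1(x_1,\dots,x_j)\le R_1(x_1,\dots,x_N)$. So \eqref{weak}, applied to the first $j$ vectors, yields
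\[
\|x_j\|\le\frac1j\sum_{i=1}^j\|x_i\|\le c_m\,j^{-\beta}R_2(x_1,\dots,x_N)\,,\qquad 1\le j\le N\,.
\]
Since $\sum_jj^{-\beta q}<\infty$, the space $X$ has cotype $q$. Therefore $\ct(X)\le1/(1-\sigma)$, that is, $\sigma\ge1-1/\ct(X)$. Theorem~\ref{main} is proved. \qed

\begin{remark}
The same induction gives the polynomial cotype inequality that was conjectured in \cite{CDS16} and proved in \cite[Theorem 3.1]{CMS}. Let $X$ have cotype $q$, put $\rho=1/(1+8C_q^q)$, and let $\Omega(n)$ be the degree of $z^{\alpha(n)}$. Redefine $\mu(E)$ as the least constant in
\[
\sum_{n\in E}\rho^{\Omega(n)}\|a_n\|^q\le\mu(E)\,\|f\|_q^q\,.
\]
Lemma~\ref{product} holds with the same proof. For $\nu\ge1$, the sum $\sum_ja_{p_j^\nu}z_j^\nu$ is the average of $\zeta^{-\nu}f(\zeta\theta_1z_1,\zeta\theta_2z_2,\dots)$ over $\zeta\in\T$ and over independent, uniformly distributed $\nu$th roots of unity $\theta_j$. The variables $z_j^\nu$ are independent and uniform on $\T$, so \eqref{cotype} gives $\sum_j\|a_{p_j^\nu}\|^q\le C_q^q\|f\|_q^q$. Hence the set $Q$ of \emph{all} prime powers satisfies $\mu(Q)\le C_q^q\rho/(1-\rho)=1/8$. The proof of \eqref{claim}, with $J=0$, now shows that $\mu(\N)\le5/4$. In particular, every polynomial $f$ of degree at most $m$ satisfies
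\[
\sum_n\|a_n\|^q\le\tfrac54\,(1+8C_q^q)^m\,\|f\|_q^q\,.
\]
\end{remark}

\end{document}
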